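\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{\bf An elementary construction of self-similar profiles for reversing
interfaces in nonlinear diffusion with constant absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the self-similar profiles that describe reversing interfaces in the slow
diffusion equation with constant absorption. Foster and Pelinovsky constructed these
profiles for small and for large concentrations by means of invariant manifolds. We give
short proofs of both of their theorems. For small concentrations, one inequality at a
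maximum point controls advancing and receding interfaces together. For large
concentrations, one scalar contraction gives the profiles before and after the reversal.
It also yields the second term of the far-field expansion, which corrects the remainder
in the original statement.
\end{abstract}

\section{Introduction}

This paper concerns the slow diffusion equation with constant absorption,
\begin{equation}\label{pde}
\frac{\partial h}{\partial t}
=\frac{\partial}{\partial x}\left(h^m\frac{\partial h}{\partial x}\right)-1
\qquad\text{in the region } h>0 .
\end{equation}
For $m=3$ it models an evaporating viscous film that spreads under gravity. The region
$h>0$ is bounded by interfaces, at which both the concentration $h$ and the flux
$h^mh_x$ vanish. Diffusion pushes an interface outwards and absorption pulls it inwards,
so its direction of motion can change.

Foster, Please, Fitt and Richardson \cite{FPFR} proposed to describe such a change,
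placed at $x=t=0$, by the self-similar solutions
\[
h(x,t)=(\pm t)\,H_\pm(\xi),\qquad \xi=x\,(\pm t)^{-\frac{m+1}{2}},\qquad \pm t>0,
\]
whose profiles satisfy
\begin{equation}\label{ode}
\frac{d}{d\xi}\left(H_\pm^m\frac{dH_\pm}{d\xi}\right)
\pm\frac{m+1}{2}\,\xi\,\frac{dH_\pm}{d\xi}=1\pm H_\pm .
\end{equation}
A left interface at $x=A_\pm(\pm t)^{(m+1)/2}$ corresponds to the conditions
\begin{equation}\label{near}
H_\pm\to0,\qquad H_\pm^m\frac{dH_\pm}{d\xi}\to0\qquad\text{as }\xi\searrow A_\pm .
\end{equation}
It recedes if $\pm A_\pm>0$ and advances if $\pm A_\pm<0$. The two halves of $h$ join
continuously at $t=0$ if, for a common $x_0>0$,
\begin{equation}\label{far}
H_\pm(\xi)\sim\left(\frac{\xi}{x_0}\right)^{\frac{2}{m+1}}
\qquad\text{as }\xi\to+\infty .
\end{equation}

The analysis in \cite{FPFR} was formal and numerical. Foster and Pelinovsky \cite{FP}
justified the local behaviour at both ends. They unfold \eqref{ode} into two autonomous
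systems in $\mathbb{R}^3$, apply an invariant manifold theorem four times, approximate
each manifold from its invariance equation, and pass to truncated normal forms. The
journal version \cite{FP2} allows more general absorption terms $h^n$, which we do not
treat; all our references to statements are to \cite{FP}. The later bifurcation study
\cite{FGKP} relies on these results, and we know of no other proof of them.

Our purpose is to prove the two main theorems of \cite{FP} using only the
Picard--Lindel\"of theorem and the contraction principle. A \emph{solution} of
\eqref{ode} is a positive $C^2$ solution on an interval. Two solutions are identified if
they agree near the end point under consideration. They then agree wherever both are
defined, since \eqref{ode} is regular for $H_\pm>0$.

\begin{theorem}\label{thm-near}
Let $m>1$ and $A_\pm\in\mathbb{R}$. Exactly one solution of \eqref{ode} satisfies
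\eqref{near}. As $\xi\searrow A_\pm$, it obeys
\begin{align}
H_\pm(\xi)&=\pm\frac{2}{(m+1)A_\pm}(\xi-A_\pm)
+\cO\big((\xi-A_\pm)^{\min\{2,m\}}\big)
&&\text{if }\pm A_\pm>0,\label{receding}\\
H_\pm(\xi)&=\left(\mp\frac{m(m+1)A_\pm}{2}(\xi-A_\pm)\right)^{\frac1m}
+\cO(\xi-A_\pm)
&&\text{if }\pm A_\pm<0.\label{advancing}
\end{align}
\end{theorem}

\begin{theorem}\label{thm-far}
Let $m>0$. For every $x_0>0$, condition \eqref{far} is satisfied by exactly one solution
$H_-$ of \eqref{ode} and by a one-parameter family of solutions $H_+$. As $x_0$ varies,
this gives a one-parameter family of solutions $H_-$ and a two-parameter family of
solutions $H_+$ that tend to $+\infty$. Every solution that satisfies \eqref{far} has
the expansion
\begin{equation}\label{expansion}
H_\pm(\xi)=\left(\frac{\xi}{x_0}\right)^{\frac{2}{m+1}}
\pm\left(\frac{2}{(m+1)x_0^2}-1\right)+\cO\big(\xi^{-\frac{2}{m+1}}\big)
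\qquad\text{as }\xi\to+\infty .
\end{equation}
\end{theorem}

The value $A_\pm=0$ is excluded in \cite{FP}. For this value the solution in
Theorem~\ref{thm-near} is the known stationary profile $(\xi/x_Q)^{2/(m+1)}$, where
$x_Q=\sqrt{2/(m+1)}$. Two further differences from the printed Theorems 1.1 and 1.2 of
\cite{FP} are unavoidable.

\begin{remark}
Theorem 1.1 of \cite{FP} mentions only the first condition in \eqref{near}. The
zero-flux condition is used in its proof and is written out in \cite{FGKP}. Uniqueness
fails without it: Proposition~\ref{prop-exist} below gives a solution that vanishes at
$A_\pm$ with any prescribed positive flux.
\end{remark}

\begin{remark}
Theorem 1.2 of \cite{FP} gives the relative error in \eqref{far} as $\cO(\xi^{-1})$. By
\eqref{expansion}, the relative error is $\cO(\xi^{-2/(m+1)})$, and it has exactly this
order unless $x_0=x_Q$. The printed remainder is therefore valid for $m\le1$, but false
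for $m>1$ and $x_0\ne x_Q$. The expansion \eqref{expansion} agrees with the normal form
in \cite[Proposition 3.1]{FP}.
\end{remark}

Our tools have a long history. Inverting a similarity profile near its interface goes
back to work on the porous medium equation \cite{AP,GP}. Treating the flux as a function
of the concentration, and reaching zero initial flux through positive values, is the
method of Gilding and Kersner for travelling waves \cite{G,GK}. For a related equation
with absorption, Iagar, Lauren\c{c}ot and S\'anchez \cite[\S2]{ILS} derive the
monotonicity and the leading behaviour of a given profile by direct estimates. In the
far field we use the classical Lyapunov--Perron integral equation
\cite[Chapter 13]{CL}. The simplification comes from the estimate in
Proposition~\ref{prop-compare}, which does not depend on the direction of the interface,
and from the variables \eqref{variables}, in which the linear part of the far-field
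problem is scalar with a constant coefficient. No result from these works is needed in
the proofs.

Theorem~\ref{thm-near} is proved in \S\ref{sec-near} and Theorem~\ref{thm-far} in
\S\ref{sec-far}. In \S\ref{sec-connect}, which is not needed for either theorem, we
connect the two behaviours for $H_+$. We close in \S\ref{sec-conclusion}. From now on we
drop the subscripts, put $\sigma=\pm1$ and $p=(m+1)/2$, and write \eqref{ode} as
\begin{equation}\label{ode2}
(H^mH_\xi)_\xi=1+\sigma\,(H-p\,\xi H_\xi).
\end{equation}

\section{A maximum principle for small values of $H_\pm$}\label{sec-near}

Let $m>1$. Any solution with $H\to0$ as $\xi\searrow A$ has $H_\xi>0$ near $A$. Indeed,
suppose that $H<1$ on $(A,\xi_1]$ and $H_\xi(\xi_1)\le0$. Then $H$ attains its maximum
over $(A,\xi_1]$ at a point where $H_\xi=0$ and $H_{\xi\xi}\le0$. At that point
\eqref{ode2} gives $H^mH_{\xi\xi}=1+\sigma H>0$, a contradiction.

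We may therefore take $u=H$ as the independent variable. Set $X=\xi-A$, $w=H^mH_\xi$ and
$c=\sigma pA$, and let a dot denote $d/du$. Then \eqref{ode2} and \eqref{near} become
the case $\varepsilon=0$ of the problem
\begin{equation}\label{near-system}
\dot X=\frac{u^m}{w},\qquad
\dot w=(1+\sigma u)\dot X-c-\sigma pX,\qquad
X(0)=0,\quad w(0)=\varepsilon\ge0 .
\end{equation}
A solution of \eqref{near-system} on $[0,d]$ is a pair $(X,w)$ that is continuous on
$[0,d]$ and solves the equations on $(0,d]$, with $w>0$ there. For any such pair $X$ is
strictly increasing, and the inverse of $u\mapsto A+X(u)$ is a solution of \eqref{ode2}
that vanishes at $A$ with flux $\varepsilon$.

Put $\delta=1/(2p+4)$ and restrict to $u\le\delta$, so that
$\frac12\le1+\sigma u\le2$. Integrating the second equation by parts gives
\begin{equation}\label{balance}
w=\varepsilon-cu+X+LX,\qquad
(LY)(u):=\sigma uY(u)-\sigma(p+1)\int_0^uY(s)\,ds .
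\end{equation}
The linear operator $L$ is small:
\begin{equation}\label{small}
|(LY)(u)|\le(p+2)\,u\max_{[0,u]}|Y|\le\tfrac12\max_{[0,u]}|Y| .
\end{equation}

\begin{proposition}\label{prop-compare}
Let $(X_1,w_1)$ and $(X_2,w_2)$ solve \eqref{near-system} on $[0,d]$, $d\le\delta$, with
initial fluxes $\varepsilon_1,\varepsilon_2\ge0$. Then
$|X_1-X_2|\le2|\varepsilon_1-\varepsilon_2|$ on $[0,d]$.
\end{proposition}

\begin{proof}
Suppose that $D=X_1-X_2$ is not identically zero. After exchanging the indices if
necessary, $\max|D|=D(s)$ for some $s\in(0,d]$. Then $\dot D(s)\ge0$, which means that
$w_1(s)\le w_2(s)$. By \eqref{balance} and \eqref{small},
\[
0\ge w_1(s)-w_2(s)=\varepsilon_1-\varepsilon_2+D(s)+(LD)(s)
\ge\varepsilon_1-\varepsilon_2+\tfrac12D(s).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop-exist}
There is $\kappa>0$ such that, for every $\varepsilon\ge0$, problem \eqref{near-system}
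has a solution on $[0,\delta]$ with $w\ge\kappa u^m$.
\end{proposition}

\begin{proof}
Choose $\kappa\in(0,1)$ with $1/(2\kappa)>m+|c|+2p(1+|c|)$. If $\varepsilon>0$, the
problem is regular and has a local solution. Suppose that $w=\kappa u^m$ at a first
point $u\in(0,\delta]$. Since $X$ increases, \eqref{balance} and \eqref{small} give
$X/2\le w+cu\le1+|c|$ at that point. Hence
\[
\dot w\ge\frac1{2\kappa}-|c|-2p(1+|c|)>m>\frac{d}{du}(\kappa u^m),
\]
which is impossible at a first contact from above. Thus $w>\kappa u^m$, so
$0\le X\le u/\kappa$, and $w$ is bounded by \eqref{balance}. The solution therefore
extends to $[0,\delta]$.

By Proposition~\ref{prop-compare} and \eqref{balance}, these solutions converge
uniformly on $[0,\delta]$ as $\varepsilon\searrow0$. Since $w\ge\kappa u^m$, their
derivatives converge locally uniformly on $(0,\delta]$. The limit is the required
solution for $\varepsilon=0$.
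\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-near}]
Existence is Proposition~\ref{prop-exist} with $\varepsilon=0$, and uniqueness is
Proposition~\ref{prop-compare} with $\varepsilon_1=\varepsilon_2=0$. The solution has
$X\le u/\kappa$, so $LX=\cO(u^2)$ by \eqref{small}.

Let $c>0$. For small $u$, \eqref{near-system} gives $\dot w\le2u^m/w-c/2$. The maximum
of $w$ over $[0,u]$ is attained at some $s\in(0,u]$ with $\dot w(s)\ge0$. Hence
$w(u)\le w(s)\le4s^m/c\le4u^m/c$, and \eqref{balance} yields
\[
X=cu+w-LX=cu+\cO(u^{\min\{2,m\}}).
\]
Thus $u=X/c+\cO(X^{\min\{2,m\}})$, which is \eqref{receding}.

Let $c<0$. By \eqref{balance} and \eqref{small}, $|c|u\le w\le|c|u+\frac32X$. The lower
bound gives $\dot X\le u^{m-1}/|c|$, so $X=\cO(u^m)$. The upper bound then gives
$w=|c|u\,(1+\cO(u^{m-1}))$. Integrating $\dot X=u^m/w$, we find
\[
m|c|X=u^m\big(1+\cO(u^{m-1})\big).
\]
Thus $(m|c|X)^{1/m}=u+\cO(u^m)=u+\cO(X)$, which is \eqref{advancing}.
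\end{proof}

\section{A scalar contraction for large values of $H_\pm$}\label{sec-far}

Let $m>0$ and $x_0>0$. For $\xi>0$ we use the expected profile as the independent
variable, and set
\begin{equation}\label{variables}
r=\left(\frac{\xi}{x_0}\right)^{1/p},\qquad H=r\,v^{\frac{1}{2p}},\qquad g=r^2v',
\end{equation}
where a prime denotes $d/dr$. Condition \eqref{far} says that $v\to1$ as $r\to\infty$.
Put $\lambda=p^2x_0^2$ and $\alpha=m/(m+1)$. Since $p\,\xi\,d/d\xi=r\,d/dr$ and
$H^{m+1}=\xi^2v/x_0^2$, we have
\[
H-p\,\xi H_\xi=-\frac{v^{-\alpha}g}{2p},\qquad
(H^mH_\xi)_\xi=\frac{(\xi^2v)_{\xi\xi}}{2px_0^2}
=\frac{1}{2p\lambda}\left(g'+\frac{3p-1}{r}\,g+2p^2v\right).
\]
Equation \eqref{ode2} is therefore equivalent to
\begin{equation}\label{far-system}
v'=\frac{g}{r^2},\qquad
g'+\left(\sigma\lambda v^{-\alpha}+\frac{3p-1}{r}\right)g=2p(\lambda-pv).
\end{equation}

Suppose that $g$ is bounded on $[R,\infty)$ and that $v\to1$. Then
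\begin{equation}\label{v-of-g}
v(r)=1-\int_r^\infty\frac{g(s)}{s^2}\,ds .
\end{equation}
With $k=2\sigma p\,(1-p/\lambda)$, system \eqref{far-system} reduces to the scalar
equation
\[
g'+\sigma\lambda(g-k)=N[g],\qquad
N[g]:=2p^2(1-v)+\left(\sigma\lambda(1-v^{-\alpha})-\frac{3p-1}{r}\right)g .
\]
By variation of constants, a bounded continuous $g$ solves this equation if and only if
$g=Tg$, where
\begin{equation}\label{T}
(Tg)(r)=
\begin{cases}
\displaystyle k-\int_r^\infty e^{-\lambda(s-r)}N[g](s)\,ds,&\sigma=-1,\\[3mm]
\displaystyle k+b\,e^{-\lambda(r-R)}+\int_R^re^{-\lambda(r-s)}N[g](s)\,ds,&\sigma=+1,
\end{cases}
\end{equation}
and $b=g(R)-k$ is a free constant. There is no such constant for $\sigma=-1$, because
the homogeneous solution $e^{\lambda r}$ is unbounded.

\begin{proposition}\label{prop-contract}
Let $M\ge|k|+2$, $C=2p^2+3p+8\lambda M$, $R\ge2CM/\lambda$ and $|b|\le1$. Then $T$ has
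exactly one fixed point among the continuous functions on $[R,\infty)$ with
$\|g\|:=\sup|g|\le M$.
\end{proposition}

\begin{proof}
Let $\|g_1\|,\|g_2\|\le M$. Since $R\ge2M$, formula \eqref{v-of-g} gives
$|v_i-1|\le M/r\le\frac12$ and $|v_1-v_2|\le\|g_1-g_2\|/r$. The function $v^{-\alpha}$
has Lipschitz constant at most $4$ on $[\frac12,\frac32]$. Hence
\[
|N[g_1]-N[g_2]|\le\frac{2p^2+4\lambda M+4\lambda M+3p}{r}\,\|g_1-g_2\|
=\frac Cr\,\|g_1-g_2\| .
\]
Both kernels in \eqref{T} have integral at most $1/\lambda$, so
$\|Tg_1-Tg_2\|\le\|g_1-g_2\|/(2M)$. Moreover $N[0]=0$, so $\|T0\|\le|k|+1\le M-1$. Thus
$T$ is a contraction of the closed ball $\|g\|\le M$ into itself.
\end{proof}

\begin{proposition}\label{prop-bounded}
Every solution of \eqref{far-system} with $v\to1$ satisfies $g=k+\cO(1/r)$ as
$r\to\infty$.
\end{proposition}

\begin{proof}
For large $r$ the second equation has the form $g'+\sigma a(r)g=f(r)$, where
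$a\ge\lambda/2$ and $|f|\le K$ for some $K$. Consequently
\[
\sigma\,|g|'\le-\tfrac{\lambda}{4}|g|\qquad\text{wherever }|g|>4K/\lambda .
\]
For $\sigma=+1$ this shows that $g$ is bounded. For $\sigma=-1$, if $|g|>4K/\lambda$ at
one such $r$, then $g$ keeps its sign and grows exponentially from there on. This
contradicts $v'=g/r^2$ and $v\to1$. So $g$ is bounded in both cases.

Now \eqref{v-of-g} gives $v-1=\cO(1/r)$, and hence $N[g]=\cO(1/r)$. Inserting this in
$g=Tg$ gives $g-k=\cO(1/r)$; for $\sigma=+1$, split the integral at $s=r/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-far}]
Through \eqref{v-of-g} and \eqref{variables}, Proposition~\ref{prop-contract} gives a
solution satisfying \eqref{far} for $\sigma=-1$, and one for each $b\in[-1,1]$ for
$\sigma=+1$. Different parameters give different solutions, since $x_0$ is determined by
\eqref{far} and $b=g(R)-k$. The dependence on $(x_0,b)$ is continuous, because $M$ and
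$R$ can be kept fixed for $x_0$ in a compact interval and the contraction is uniform.

If two solutions with $\sigma=-1$ satisfy \eqref{far} with the same $x_0$, then both
have bounded $g$ by Proposition~\ref{prop-bounded}. Taking first $M$ and then $R$ large
in Proposition~\ref{prop-contract} shows that they coincide.

Finally, for any solution that satisfies \eqref{far}, Proposition~\ref{prop-bounded} and
\eqref{v-of-g} give $v=1-k/r+\cO(r^{-2})$. Therefore
\[
H=r\,v^{\frac1{2p}}=r-\frac{k}{2p}+\cO(r^{-1})
=r+\sigma\left(\frac{1}{px_0^2}-1\right)+\cO(r^{-1}),
\]
which is \eqref{expansion}.
\end{proof}

\section{Connection of small and large values of $H_+$}\label{sec-connect}

Lemma 4.1 and Corollary 4.2 of \cite{FP} continue the solution $H_+$ from the interface
to the far field, with some $x_0\in[0,\infty)$. The inequality $x_0>0$ is supported there
by numerical data \cite[Remark 2]{FP}. We follow the same plan, monotonicity and then an
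energy, but apply it to \eqref{far-system}, which is a damped oscillator when
$\sigma=+1$. This gives $x_0>0$. It also shows that the solutions $H_+$ with the
behaviour \eqref{expansion} include an open set of Cauchy data.

\begin{lemma}\label{lem-connect}
Let $m>0$ and $\sigma=+1$, and let $H$ solve \eqref{ode2} with $H(\xi_1)>0$ and
$H_\xi(\xi_1)>0$ at some $\xi_1\in\mathbb{R}$. Then $H$ extends to an increasing solution
on $[\xi_1,\infty)$ and satisfies \eqref{far} for some $x_0\in(0,\infty)$.
\end{lemma}

\begin{proof}
The derivative $H_\xi$ has no first zero, since $H^mH_{\xi\xi}=1+H>0$ at such a point.
Integration of \eqref{ode2} gives
\[
H^mH_\xi=\text{const}+\xi-p\,\xi H+(p+1)\int_{\xi_1}^{\xi}H .
\]
As $H$ is increasing, it follows that $H_\xi=\cO(H)$ on bounded intervals. So $H$ exists
on $[\xi_1,\infty)$.

Now use \eqref{variables} with $x_Q$ in place of $x_0$. Then $\lambda=p$, and
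\eqref{far-system} reads
\[
v'=\frac g{r^2},\qquad g'+ag=2p^2(1-v),\qquad a=p\,v^{-\alpha}+\frac{3p-1}{r}>0 .
\]
It follows that
\[
\left(\frac{g^2}{2r^2}+p^2(v-1)^2\right)'=-\left(a+\frac1r\right)\frac{g^2}{r^2}\le0 .
\]
Thus $v$ is bounded as $r\to\infty$, and $a$ is bounded away from zero. So $|g|$
decreases wherever it is large, and $g$ is bounded. Hence $v$ has a finite limit
$v_\infty\ge0$.

If $v_\infty=0$, then for large $r$ we have $g'\ge p^2$ wherever $g\le0$. So $g$ is
eventually positive and the positive function $v$ is eventually increasing, a
contradiction. Therefore $v_\infty>0$, and \eqref{far} holds with
$x_0=x_Q/\sqrt{v_\infty}$.
\end{proof}

\begin{corollary}
For $m>1$ and every $A_+\in\mathbb{R}$, the solution $H_+$ of Theorem~\ref{thm-near}
exists and increases on $(A_+,\infty)$, and satisfies \eqref{expansion} for some $x_0>0$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem-connect} with $\xi_1$ close to $A_+$, and then
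Theorem~\ref{thm-far}.
\end{proof}

\section{Conclusion}\label{sec-conclusion}

The local theory of \eqref{ode} rests on two facts. Near the interface, the inverse
profile depends on the initial flux with Lipschitz constant at most $2$. This gives both
uniqueness and the convergence of the regular approximations, and the direction of the
interface enters only when the expansion is read off. In the far field, the equation is
a small perturbation of $g'\pm\lambda(g-k)=0$. The bounded solutions of this equation
account for the numbers of parameters in $H_+$ and $H_-$, and the constant $k$ gives the
second term of the expansion.

We have not addressed the connection problem for $H_-$, that is, the values of $A_-$ for
which the solution of Theorem~\ref{thm-near} is also a solution of
Theorem~\ref{thm-far}. It is studied numerically in \cite{FP} and by matched asymptotic
expansions in \cite{FGKP}.

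\end{document}
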